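\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\x}{\bs{x}}
\newcommand{\y}{\bs{y}}
\newcommand{\br}{\bs{r}}
\newcommand{\ee}{\bs{e}}
\newcommand{\ones}{\bs{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\diag}{\mathrm{diag}}

\title[The positivity threshold for large random linear systems]{A short proof of the positivity threshold\\ for large random linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n$ be an $n\times n$ matrix of independent standard Gaussian variables, let $\alpha_n\to\infty$, and let $\x_n$ solve
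$$
\x_n=\ones_n+\frac1{\alpha_n\sqrt n}A_n\x_n\,,
$$
where $\ones_n=(1,\dots,1)^*$. Bizeul and Najim proved that the probability that $\x_n$ is componentwise positive jumps from $0$ to $1$ as $\alpha_n$ crosses $\sqrt{2\log n}$. We give a short and elementary proof of their theorem. The row sums of $A_n$ are independent of the matrix obtained by centering its rows. One line of algebra expresses $\x_n$ through these two objects, and a union bound does the rest.

As complements, we recover the stability of the associated Lotka-Volterra equilibrium, locate the threshold when $\ones_n$ is replaced by a positive vector, and treat sub-Gaussian entries.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A_n=(A_{k\ell})$ be an $n\times n$ matrix with i.i.d.\ $\mathcal N(0,1)$ entries, let $\alpha_n>0$, and write $\ones_n$ for the vector of $\R^n$ with all components equal to $1$. This note is about the signs of the components of $\x_n=(x_k)_{k\in[n]}$, $[n]=\{1,\dots,n\}$, defined by
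\begin{equation}\label{eq:system}
\x_n=\ones_n+\frac1{\alpha_n\sqrt n}A_n\x_n\,.
\end{equation}
The determinant of this system is a nonzero polynomial in the entries of $A_n$, so there is almost surely exactly one solution.

The question comes from theoretical ecology. In the Lotka-Volterra model
\begin{equation}\label{eq:LV}
\frac{dx_k}{dt}=x_k\Big(1-x_k+\frac1{\alpha_n\sqrt n}\sum_{\ell\in[n]}A_{k\ell}x_\ell\Big)\,,\qquad k\in[n]\,,
\end{equation}
an equilibrium at which all $n$ species are present is called \emph{feasible}. It exists exactly when the solution of \eqref{eq:system} is positive. Building on work of Geman and Hwang \cite{GH}, Dougoud et al.\ \cite{Dougoud} showed that this becomes unlikely in large dimension when $\alpha_n$ is constant. Bizeul and Najim \cite{BN} then determined how fast $\alpha_n$ has to grow.

\begin{theo}[Feasibility, {\cite[Theorem 1.1]{BN}}]\label{th:main}
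Suppose that $\alpha_n\to\infty$, and set $\alpha_n^*=\sqrt{2\log n}$. For every $\varepsilon>0$, the solution of \eqref{eq:system} has the following properties.
\begin{enumerate}
\item If $\alpha_n\le(1-\varepsilon)\alpha_n^*$ for all large $n$, then $\PP\{\min_{k\in[n]}x_k>0\}\to0$.
\item If $\alpha_n\ge(1+\varepsilon)\alpha_n^*$ for all large $n$, then $\PP\{\min_{k\in[n]}x_k>0\}\to1$.
\end{enumerate}
\end{theo}

The proof in \cite{BN} compares $x_k$ with $1+Z_k/\alpha_n$, where the $Z_k$'s are the normalized row sums of $A_n$. The difficulty is to bound the error for all $k$ at once. There, the error is multiplied by a smooth cutoff, and the product is shown to be Lipschitz in $A_n$ by differentiating the resolvent and the largest singular value. Gaussian concentration, Poincar\'e's inequality and a separate estimate of the mean complete the argument. The same scheme of truncation and concentration was adapted to sparse interactions by Akjouj and Najim \cite{AN} and to pairwise correlated ones by Clenet, El Ferchichi and Najim \cite{CEN}. See also \cite{CMN} for block models and \cite{tour} for a survey.

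We keep the comparison with $1+Z_k/\alpha_n$ and replace the whole analysis of the error by an exact formula. With $Z=(Z_k)$, it reads
\begin{equation}\label{eq:preview}
\x_n=\ones_n+\frac m{\alpha_n}\,(Z+MZ)\,,
\end{equation}
where $m$ is a scalar close to $1$ and $M$ is a matrix of small norm which is \emph{independent of $Z$}. Given $M$, the components of $MZ$ are centered Gaussian variables of small variance, so a union bound controls all of them.

\begin{rem}
The independence behind \eqref{eq:preview} is the classical one between the mean and the residuals of a Gaussian sample. Separating a Gaussian matrix from its action on a given vector is also the first step of Bolthausen's conditioning technique \cite{Bolthausen,BM}, and the algebra is that of the Sherman-Morrison formula. We are not aware of an earlier use of this argument for Theorem \ref{th:main}.
\end{rem}

Next to feasibility comes the question of \emph{stability}, studied for randomly connected systems since Gardner and Ashby \cite{GA} and May \cite{May}. At $\x_n$, the Jacobian matrix of \eqref{eq:LV} is
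$$
\J(\x_n)=\diag(\x_n)\Big(-I_n+\frac{A_n}{\alpha_n\sqrt n}\Big)\,.
$$
Our estimates also give back the second theorem of \cite{BN}, according to which the equilibrium is stable above the threshold.

\begin{theo}[Stability, \cite{BN}]\label{th:stability}
Suppose that $\ell^+:=\limsup_n\alpha_n^*/\alpha_n<1$, and let $\mathcal S_n$ be the set of eigenvalues of $\J(\x_n)$. Then
$$
\max_{\lambda\in\mathcal S_n}\min_{k\in[n]}|\lambda+x_k|=o_P(1)
\qquad\text{and}\qquad
\max_{\lambda\in\mathcal S_n}\mathrm{Re}(\lambda)\le-(1-\ell^+)+o_P(1)\,.
$$
\end{theo}

\subsection*{Organization of the paper}
Section \ref{sec:main} contains the complete proof of Theorem \ref{th:main}, and Section \ref{sec:stability} that of Theorem \ref{th:stability}. Section \ref{sec:extensions}, on which neither proof depends, answers two questions left open in the arXiv version of \cite{BN}: the location of the threshold for non-homogeneous systems, and the case of bounded entries.

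\section{Positive solutions: proof of Theorem \ref{th:main}}\label{sec:main}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, $\|\bs v\|_\infty=\max_k|v_k|$, and $T^*$ for the transpose of $T$. The symbol $o_P(1)$ denotes a quantity tending to $0$ in probability. The index $n$ is dropped from now on, and we set
$$
B=\frac A{\alpha\sqrt n}\,,\qquad Z=\frac{A\ones}{\sqrt n}\,.
$$
Thus $\x=\ones+B\x$ and $B\ones=Z/\alpha$, and the components of $Z$ are i.i.d.\ $\mathcal N(0,1)$.

\subsection{Preliminaries and strategy of the proof}
We need three textbook estimates, whose proofs we recall. They all follow from the bounds
\begin{equation}\label{eq:tail}
(2\pi)^{-1/2}e^{-(t+1)^2/2}\ \le\ p(t):=\PP\{Z_1\ge t\}\ \le\ e^{-t^2/2}\,,\qquad t\ge0\,.
\end{equation}

\subsubsection*{Extreme values}
For fixed $c>0$, \eqref{eq:tail} gives $np(c\alpha^*)=n^{1-c^2+o(1)}$. Therefore $\PP\{\max_kZ_k<c\alpha^*\}=(1-p(c\alpha^*))^n$ tends to $0$ if $c<1$ and to $1$ if $c>1$. The same holds for $-Z$, so
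\begin{equation}\label{eq:extremes}
\max_kZ_k=\alpha^*(1+o_P(1))\,,\qquad\min_kZ_k=-\alpha^*(1+o_P(1))\,.
\end{equation}

\subsubsection*{Linear images of $Z$}
If $T$ is a deterministic $n\times n$ matrix, each component of $TZ$ is a centered Gaussian variable of variance at most $\|T\|^2$. By \eqref{eq:tail} and a union bound,
\begin{equation}\label{eq:union}
\PP\big\{\|TZ\|_\infty>2\|T\|\sqrt{\log n}\big\}\le2/n\,.
\end{equation}

\subsubsection*{Spectral norm}
The unit sphere of $\R^n$ has a $\frac14$-net with at most $9^n$ points, and $\|A\|\le2\max\bs u^*A\bs v$, the maximum being over $\bs u,\bs v$ in this net \cite[Sections 4.2 and 4.4]{Vershynin}. Each $\bs u^*A\bs v$ is $\mathcal N(0,1)$, hence
\begin{equation}\label{eq:norm}
\PP\{\|A\|>6\sqrt n\}\le81^ne^{-9n/2}\le0.9^n\,.
\end{equation}
We combine this with the following consequence of the Neumann series:
\begin{equation}\label{eq:neumann}
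\|T\|\le1/2\quad\Longrightarrow\quad\|(I-T)^{-1}-I\|\le2\|T\|\,.
\end{equation}

\subsubsection*{Strategy of the proof}
Everything rests on the next lemma, which is proved in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:main}
Let $\alpha\ge12$. With probability at least $1-4/n-0.9^n$,
$$
\|\alpha(\x-\ones)-Z\|_\infty\le\frac{72\sqrt{\log n}}{\alpha}\,.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $\alpha\to\infty$, the bound in the lemma is $o(\alpha^*)$. Together with \eqref{eq:extremes}, this yields
\begin{equation}\label{eq:minmax}
\min_kx_k=1-\frac{\alpha^*}\alpha(1+o_P(1))\,,\qquad\max_kx_k=1+\frac{\alpha^*}\alpha(1+o_P(1))\,.
\end{equation}
So $\min_kx_k>0$ if and only if $\alpha/\alpha^*>1+o_P(1)$, and both assertions follow.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:lemma}
Let $P=I-\frac1n\ones\ones^*$ be the orthogonal projection onto $\ones^\perp$, and set
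$$
C=BP\,,\qquad m=\frac{\ones^*\x}n\,.
$$
Since $\x=m\ones+P\x$ and $C\ones=0$, the equation $\x-\ones=B\x$ becomes
\begin{equation}\label{eq:key}
\x-\ones=\frac m\alpha Z+C(\x-\ones)\,.
\end{equation}

The matrix $C$ is independent of $Z$. Indeed, the rows of $A$ are independent standard Gaussian vectors, $Z$ depends only on their projections onto $\R\ones$, and $C$ only on their projections onto $\ones^\perp$. Define $M=(I-C)^{-1}-I$ if $\|C\|\le1/2$, and $M=0$ otherwise. Being a function of $C$, the matrix $M$ is also independent of $Z$, so \eqref{eq:union} applies conditionally on $M$, with $T=M$. Using also \eqref{eq:union} with $T=I$ and \eqref{eq:norm}, we find that with probability at least $1-4/n-0.9^n$,
$$
\|MZ\|_\infty\le2\|M\|\sqrt{\log n}\,,\qquad\|Z\|_\infty\le2\sqrt{\log n}\,,\qquad\|B\|\le6/\alpha\,.
$$

On this event $\|C\|\le\|B\|\le1/2$, and \eqref{eq:key} gives $\alpha(\x-\ones)=m(Z+MZ)$, which is \eqref{eq:preview}. Moreover, by \eqref{eq:neumann},
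$$
\|M\|\le\frac{12}\alpha\qquad\text{and}\qquad
|m-1|=\frac{|\ones^*((I-B)^{-1}-I)\ones|}n\le\frac{12}\alpha\le1\,.
$$
Consequently
$$
\|\alpha(\x-\ones)-Z\|_\infty\ \le\ |m-1|\,\|Z\|_\infty+|m|\,\|MZ\|_\infty\ \le\ \frac{(24+48)\sqrt{\log n}}\alpha\,.
$$
This proves the lemma, and with it Theorem \ref{th:main}.\qed

\section{Stability: proof of Theorem \ref{th:stability}}\label{sec:stability}

Once \eqref{eq:minmax} is known, the argument is the Bauer-Fike bound used in \cite{BN}. The assumption $\ell^+<1$ forces $\alpha\to\infty$, so $\|B\|=o_P(1)$ by \eqref{eq:norm}. From \eqref{eq:minmax} we get $\min_kx_k\ge1-\ell^++o_P(1)$ and $\|\x\|_\infty\le2+o_P(1)$.

Let $\lambda\in\mathcal S_n$ and let $\bs w\in\mathbb C^n$ be an associated unit eigenvector. Then $(\lambda I+\diag(\x))\bs w=\diag(\x)B\bs w$, and taking norms gives
$$
\min_k|\lambda+x_k|\le\|\x\|_\infty\|B\|=o_P(1)\,.
$$
The bound does not depend on $\lambda$, which proves the first assertion. It also shows that $\mathrm{Re}(\lambda)\le-\min_kx_k+\|\x\|_\infty\|B\|$, which proves the second.\qed

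\section{Non-homogeneous systems and non-Gaussian entries}\label{sec:extensions}

\subsection{The threshold for a non-homogeneous system}
Let $\br=(r_k)$ be a deterministic vector whose components lie in a fixed interval $[\rho_{\min},\rho_{\max}]\subset(0,\infty)$, and consider
\begin{equation}\label{eq:NH}
\x=\br+\frac1{\alpha_n\sqrt n}A\x\,.
\end{equation}
Put $\sigma=\|\br\|/\sqrt n$. In \cite{BN}, the transition is shown to take place somewhere between $\alpha^*\sigma/\max_kr_k$ and $\alpha^*\sigma/\min_kr_k$. For $n\ge2$, let $\tau_n$ be the unique positive solution of
$$
\sum_{k\in[n]}\exp\Big(-\frac{\tau_n^2r_k^2}{2\sigma^2}\Big)=1\,.
$$
Comparing the sum with its smallest and largest terms shows that $\tau_n$ lies between these two values.

\begin{theo}[Feasibility, non-homogeneous case]\label{th:NH}
Theorem \ref{th:main} holds for the solution of \eqref{eq:NH}, with $\tau_n$ in place of $\alpha_n^*$.
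\end{theo}

\begin{proof}
Rescaling $\br$ changes neither $\tau_n$ nor the signs of the $x_k$'s, so we may assume $\|\br\|=\sqrt n$. This is the only property of $\ones$ used in Section \ref{sec:lemma}. Hence Lemma \ref{lem:main} holds with $\ones$ replaced by $\br$ and $Z=A\br/\sqrt n$, which is again a standard Gaussian vector. The numbers $a_k=\tau_nr_k$ satisfy $a_k\ge\alpha^*\rho_{\min}/\rho_{\max}$, and therefore
$$
\min_k\frac{x_k}{r_k}=1+\frac{\tau_n}\alpha\Big(\min_k\frac{Z_k}{a_k}+o_P(1)\Big)\,.
$$
It remains to check that $\min_kZ_k/a_k\to-1$ in probability. Fix $c>0$. By independence, $\PP\{\min_kZ_k/a_k>-c\}$ lies between $1-S$ and $e^{-S}$, where by \eqref{eq:tail}
$$
S:=\sum_kp(ca_k)=\sum_ke^{-a_k^2/2}\,e^{(1-c^2+o(1))a_k^2/2}\,,
$$
with $o(1)$ uniform in $k$. Since $\sum_ke^{-a_k^2/2}=1$ and $\min_ka_k\to\infty$, we have $S\to\infty$ if $c<1$ and $S\to0$ if $c>1$.
\end{proof}

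\subsection{Sub-Gaussian entries}
The independence of $Z$ and $C$ is special to the Gaussian law. For other laws one can remove one row of $A$ at a time instead. This is the leave-one-out device, familiar from the cavity method \cite{Bunin} and from entrywise eigenvector bounds \cite{AFWZ}.

\begin{theo}[Sub-Gaussian case]\label{th:subG}
Let the $A_{k\ell}$'s be i.i.d., with a fixed law of mean $0$ and variance $1$ such that $\E e^{tA_{11}}\le e^{K^2t^2/2}$ for some $K>0$ and all $t\in\R$. If $\alpha_n\to\infty$, then \eqref{eq:system} has a unique solution with probability tending to $1$, and Theorems \ref{th:main} and \ref{th:stability} remain valid.
\end{theo}

By Hoeffding's lemma, this covers every bounded law of mean $0$ and variance $1$, and in particular random signs.

\begin{proof}
By Chernoff's bound, a linear combination of distinct entries of $A$ whose coefficient vector has norm $1$ exceeds $Kt$ with probability at most $e^{-t^2/2}$. As in Section \ref{sec:main}, it follows that $\|A\|\le6K\sqrt n$ and $\|Z\|_\infty\le2K\sqrt{\log n}$ with probability tending to $1$. In particular $\|B\|=o_P(1)$, which gives existence and uniqueness.

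Cram\'er's theorem \cite[Section XVI.7]{Feller} applies to normalized sums of i.i.d.\ variables whose moment generating function is finite near $0$. It states that $\PP\{\pm Z_1\ge t_n\}/p(t_n)\to1$ whenever $t_n\to\infty$ and $t_n=o(n^{1/6})$. Since the $Z_k$'s are still i.i.d., \eqref{eq:extremes} holds with the same proof. To obtain \eqref{eq:minmax}, and hence both theorems, it is thus enough to show that $D:=\|\alpha\y-Z\|_\infty=o_P(\alpha^*)$, where $\y=\x-\ones$.

Let $\bs b_k^*$ be the $k$th row of $B$, and let $B_k$ be $B$ with this row set to zero, so that $\|B_k\|\le\|B\|$. Define $\y^{(k)}=((I-B_k)^{-1}-I)\ones$ if $\|B_k\|\le1/2$, and $\y^{(k)}=0$ otherwise. This vector is independent of $\bs b_k$. By conditioning and a union bound, with probability at least $1-2/n$,
$$
|\alpha\bs b_k^*\y^{(k)}|\le2K\sqrt{\log n}\,\frac{\|\y^{(k)}\|}{\sqrt n}\le4K\|B\|\sqrt{\log n}\qquad\text{for all }k\in[n]\,.
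$$
Assume in addition that $\|B\|\le1/4$ and $\|Z\|_\infty\le2K\sqrt{\log n}$. With $\ee_k$ the $k$th basis vector,
$$
\y=B_k(\ones+\y)+y_k\ee_k\qquad\text{and}\qquad\y^{(k)}=B_k(\ones+\y^{(k)})\,.
$$
Subtracting gives $\|\y-\y^{(k)}\|\le2|y_k|$. Now
$$
\alpha y_k-Z_k=\alpha\bs b_k^*\y=\alpha\bs b_k^*\y^{(k)}+\alpha\bs b_k^*(\y-\y^{(k)})\,,
$$
and $\|\bs b_k\|\le\|B\|$, so
$$
D\le4K\|B\|\sqrt{\log n}+2\|B\|\,(D+\|Z\|_\infty)\,.
$$
Hence $D\le16K\|B\|\sqrt{\log n}$ with probability tending to $1$, and $D=o_P(\alpha^*)$.
\end{proof}

\end{document}
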